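\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Feas}{Feas}
\DeclareMathOperator{\Opt}{Opt}
\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\wPol}{wPol}
\DeclareMathOperator{\Imp}{Imp}
\DeclareMathOperator{\wClone}{wClone}
\DeclareMathOperator{\wRelClone}{wRelClone}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rr}{\overline{\mathbb{R}}}
\newcommand{\ops}[1]{\mathcal{O}_D^{(#1)}}
\newcommand{\e}[2]{e_{#1}^{(#2)}}
\newcommand{\tup}[1]{\mathbf{#1}}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\gen}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{\Large A Short Proof of the Galois Connection for\\
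Weighted (Relational) Clones of Infinite Size}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Fulla and \v{Z}ivn\'y~[TOCT'16] showed that, on a finite domain, the closed
sets of the Galois connection between real-valued weighted relations and
weightings are the weighted relational clones and the weighted clones. We give
a short proof of both halves of this theorem. The key observation is that
weighted relational clones are closed under pointwise limits in which weights
may tend to infinity. We can therefore truncate infinite weights, and
approximate a weighted relation instead of constructing it exactly. As a
by-product, every member of the weighted relational clone of a language is a
single limit of gadgets over that language.
\end{abstract}

\section{Introduction}\label{sec:intro}

The algebraic approach to constraint satisfaction problems (CSPs) studies a set
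of relations through the operations that preserve it~\cite{BJK05}. It rests on
the one-to-one correspondence between relational clones and clones on a finite
domain, due to Geiger~\cite{Geiger68} and Bodnarchuk et al.~\cite{BKKR69}.

In a \emph{valued} CSP, the constraints are weighted relations, which give each
tuple a finite or infinite cost, and the total cost is to be minimised. Cohen
et al.~\cite{CCCJZ13} found the counterpart of the classical correspondence for
finitely generated weighted relational clones and weighted clones with rational
weights. Fulla and \v{Z}ivn\'y~\cite{FZ16} showed that it fails for infinite
generating sets. They also showed that it can be recovered by allowing real
weights, requiring topological closedness on both sides, and closing weighted
relational clones under the operator $\Opt$, which selects the tuples of
minimum cost. Later, Schneider and Viola~\cite{SV22} gave a local version of
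the relational half for languages \emph{without infinite weights} on arbitrary
domains. For the full theorem, the proof in~\cite{FZ16} is the only one we know
of.\footnote{All our comments on that proof refer to the arXiv version.}

Much of that proof is devoted to infinite weights. To construct a weighted
relation $\rho$ from a language $\Gamma$, it works in a space indexed by the
polymorphisms of $\Gamma$ and first gives all building blocks the same
feasibility relation. It then isolates the polymorphisms of $\Gamma$ that do
not preserve $\rho$, and obtains two gadgets from convex duality: one for the
finite weights of $\rho$ and one for its feasible tuples. The two are finally
combined using $\Opt$.

\subsection*{Contributions}

We prove the theorem of~\cite{FZ16}, in full generality, without any of these
steps. A one-paragraph compactness argument shows that weighted relational
clones are closed under pointwise limits in $\R\cup\{\infty\}$. It is then
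enough to approximate $\rho$, and one application of duality to the truncation
$\min(\rho,n)$ yields a gadget that does so. The construction mentions neither
the polymorphisms of $\Gamma$ nor $\Opt$.

For the half concerning weighted clones we keep the duality argument
of~\cite{FZ16}, but shorten it by fixing one weighting of largest support.
Adding a multiple of it makes any superposition proper. This one fact replaces
the preparatory work on support clones and also justifies the final passage to
the limit.

The only result we use without proof, beyond elementary analysis, is the
bipolar theorem for cones in $\R^N$, which is also used in~\cite{FZ16}. Our
route moreover avoids a step of~\cite{FZ16} that treats a sum of two closed
cones as closed (see Example~\ref{ex:exact}).

Several ingredients are borrowed. Viewing operations as tuples goes back
to~\cite{Geiger68,BKKR69}. The form of the gadget, the use of duality, and the
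merging of two superpositions into one come from~\cite{CCCJZ13}, and polar
cones from~\cite{FZ16}. Approximate gadgets are used for finite weights
in~\cite{SV22}. Simulating $\Opt$ by large multiples, and cancelling negative
weights by adding other weightings, both occur in~\cite{FZ16}. Choosing an
element of largest support is a standard device (see, e.g.,~\cite{KKR17}). Our
compactness argument is of the kind used for recession
cones~\cite[Section~8]{Rockafellar70} and facial reduction~\cite{BW81}.

\section{Background}\label{sec:background}

The definitions in this section are the real-valued ones from~\cite{FZ16}; we
drop the subscript $\R$ used there. We fix a finite non-empty domain $D$. All
arities are positive.

\subsection{Weighted relations}

Let $\rr=\R\cup\{\infty\}$, with $c\cdot\infty=\infty$ for all $c\geq0$.

\begin{definition}
A \emph{weighted relation} of arity $m$ is a function $\gamma:D^m\to\rr$, and a
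\emph{language} is a set of weighted relations. We write $\Feas(\gamma)$ for
the set of tuples at which $\gamma$ is finite, and $\Opt(\gamma)$ for the set
of tuples in $\Feas(\gamma)$ at which $\gamma$ attains its minimum.
\end{definition}

A \emph{relation} $F\subseteq D^m$ is identified with the weighted relation
that is $0$ on $F$ and $\infty$ elsewhere. Two examples are the binary equality
relation $\phi_=$ and the unary empty relation $\phi_\emptyset$.

\subsection{Weighted relational clones}

\begin{definition}\label{def:gen}
For a language $\Gamma$, let $\gen{\Gamma}$ be the smallest language that
contains $\Gamma\cup\{\phi_=,\phi_\emptyset\}$ and is closed under the
following constructions:
\begin{itemize}
\item \emph{addition}, which forms
$\gamma(x_1,\dots,x_m)=\gamma_1(\tup{y})+\gamma_2(\tup{z})$ from $\gamma_1$ and
$\gamma_2$, where $\tup{y}$ and $\tup{z}$ are fixed lists of variables from
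$x_1,\dots,x_m$;
\item \emph{minimisation}, which forms
$\gamma'(\tup{x})=\min_{\tup{y}}\gamma(\tup{x},\tup{y})$ from $\gamma$;
\item \emph{scaling and shifting}, which forms $c\gamma+d$ from $\gamma$, where
$c,d\in\R$ and $c\geq0$.
\end{itemize}
\end{definition}

Since $\phi_=(x,x)=0$, the language $\gen{\Gamma}$ is closed under substitution
of variables, including the introduction of dummy ones. It thus contains the
constant functions and the empty relation of every arity. Along with $\gamma$,
it contains $\Feas(\gamma)=0\gamma$.

\begin{definition}\label{def:wrelclone}
A language $\Gamma$ is \emph{topologically closed} if, for all $m$ and
$F\subseteq D^m$, its $m$-ary members $\gamma$ with $\Feas(\gamma)=F$ form a
closed subset of $\R^F$. A \emph{weighted relational clone} is a topologically
closed language $\Gamma$ that satisfies $\gen{\Gamma}=\Gamma$ and is closed
under $\Opt$. The least weighted relational clone that includes a language
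$\Gamma$ is denoted by $\wRelClone(\Gamma)$.
\end{definition}

\subsection{Weighted clones}

Let $\ops{k}$ be the set of $k$-ary \emph{operations} $f:D^k\to D$. Among them
are the \emph{projections} $\e{i}{k}(x_1,\dots,x_k)=x_i$. For a list
$X=(\tup{x}_1,\dots,\tup{x}_k)$ of $m$-tuples, $f(X)\in D^m$ is the result of
applying $f$ in each coordinate. We write $\Pol(\Gamma)$ for the set of
\emph{polymorphisms} of $\Gamma$: the operations $f$, of any arity $k$, such
that $f(X)\in\Feas(\gamma)$ for all $\gamma\in\Gamma$ and
$X\in\Feas(\gamma)^k$. For $h\in\ops{\ell}$ and a list
$\tup{g}=(g_1,\dots,g_\ell)$ of $k$-ary operations, $h[\tup{g}]$ is the $k$-ary
operation $\tup{z}\mapsto h(g_1(\tup{z}),\dots,g_\ell(\tup{z}))$.

\begin{definition}
A \emph{weighting} of arity $k$ is a function $\omega:\ops{k}\to\R$ whose
values sum to $0$ and are non-negative on non-projections. The \emph{support}
$\supp(\Omega)$ of a set of weightings $\Omega$ consists of all projections and
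all operations given positive weight by some member of $\Omega$.

For an $\ell$-ary weighting $\omega$ and a list $\tup{g}$ of $\ell$ operations
of arity $k$, the \emph{superposition} $\omega[\tup{g}]:\ops{k}\to\R$ is given
by
\begin{equation}\label{eq:sup}
\omega[\tup{g}](f)=\sum_{h\,:\,h[\tup{g}]=f}\omega(h)\,.
\end{equation}
It is \emph{proper} if it is non-negative on non-projections, i.e.\ if it is a
weighting.
\end{definition}

\begin{definition}\label{def:wclone}
A non-empty set of weightings $\Omega$ is a \emph{weighted clone} if
\begin{itemize}
\item for each $k$, its $k$-ary members form a closed subset of $\R^{\ops{k}}$
that is also closed under addition and non-negative scaling, and
\item it contains every proper superposition of one of its members with
operations from $\supp(\Omega)$.
\end{itemize}
The least weighted clone that includes a set of weightings $\Omega$ is denoted
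by $\wClone(\Omega)$.
\end{definition}

Superposing with projections sends projections to projections, so the result is
proper. In particular, a weighted clone contains the zero weighting of every
arity.

\begin{definition}\label{def:improve}
A $k$-ary weighting $\omega$ \emph{improves} a weighted relation $\gamma$, or
is a \emph{weighted polymorphism} of $\gamma$, if every $f$ with $\omega(f)>0$
lies in $\Pol(\{\gamma\})$ and
\begin{equation}\label{eq:improve}
\sum_{f\,:\,\omega(f)\neq0}\omega(f)\,\gamma(f(X))\leq0
\qquad\text{for all }X\in\Feas(\gamma)^k\,.
\end{equation}
The weightings that improve all members of $\Gamma$ form the set
$\wPol(\Gamma)$. The weighted relations improved by all members of $\Omega$
form the set $\Imp(\Omega)$.
\end{definition}

\section{Results}\label{sec:results}

We call a weighted relation $\gamma:D^m\to\rr$ the \emph{pointwise limit} of
$m$-ary weighted relations $\gamma_1,\gamma_2,\dots$, and write
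$\gamma_n\to\gamma$, if $\gamma_n(\tup{x})\to\gamma(\tup{x})$ for all
$\tup{x}\in D^m$. Finite weights may tend to $\infty$ here, whereas the limits
in Definition~\ref{def:wrelclone} keep the set of feasible tuples fixed. Our
first result is that these more general limits give nothing new.

\begin{theorem}\label{thm:limit}
Every weighted relational clone is closed under pointwise limits.
\end{theorem}

We use it to prove the theorem of Fulla and \v{Z}ivn\'y.

\begin{theorem}[Main, \cite{FZ16}]\label{thm:main}
The following hold on every finite domain $D$.
\begin{enumerate}
\item $\Imp(\wPol(\Gamma))=\wRelClone(\Gamma)$ for every language $\Gamma$.
\item $\wPol(\Imp(\Omega))=\wClone(\Omega)$ for every set of weightings
$\Omega$.
\end{enumerate}
\end{theorem}

The proof also shows that $\wRelClone(\Gamma)$ consists precisely of the
pointwise limits of sequences from $\gen{\Gamma}$
(Corollary~\ref{cor:normal}).

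\section{Proof of Theorem~\ref{thm:limit}}\label{sec:limit}

\begin{proof}
Let $\Gamma$ be a weighted relational clone, let $\gamma_n\to\gamma$ with
$m$-ary $\gamma_n\in\Gamma$, and put $F=\Feas(\gamma)$. We may assume that
$F\neq\emptyset$ and, discarding finitely many terms, that every $\gamma_n$ is
finite on $F$. Let $G$ be inclusion-minimal among the relations in $\Gamma$
that include $F$ (one such relation is $D^m$). Replacing $\gamma_n$ with
$\gamma_n+G$ does not change the limit, and by minimality we then have
$\Feas(\gamma_n)=G$ for all $n$. If $G=F$, then $\gamma\in\Gamma$ because
$\Gamma$ is topologically closed. Otherwise,
$M_n=\max_{\tup{x}\in G}\gamma_n(\tup{x})$ tends to $\infty$. The $\gamma_n$
are uniformly bounded below, as they converge in $\rr$, so the weighted
relations $\gamma_n/M_n\in\Gamma$ (for large $n$) are uniformly bounded on $G$.
A subsequence of them therefore converges to some $\delta\in\Gamma$ with
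$\Feas(\delta)=G$. This $\delta$ is non-negative, vanishes on $F$, and has
maximum $1$ on $G$. Hence $F\subseteq\Opt(\delta)\subsetneq G$, contradicting
the minimality of $G$.
\end{proof}

\section{The Galois Connection}\label{sec:galois}

Section~\ref{sub:prelim} sets up notation, Section~\ref{sub:main} proves
Theorem~\ref{thm:main}, and Section~\ref{sub:consequences} discusses the
resulting description of weighted relational clones.

\subsection{Preliminaries}\label{sub:prelim}

A $k$-ary operation is a tuple over $D$ with coordinates indexed by $D^k$, so a
function $\psi:\ops{k}\to\rr$ is a weighted relation of arity $|D|^k$. Applying
an operation $h$ coordinatewise to a list $\tup{g}$ of such tuples gives
$h[\tup{g}]$. For a weighted relation $\gamma$ and $X\in\Feas(\gamma)^k$, we
define $\gamma[X]:\ops{k}\to\rr$ by
\begin{equation}
\gamma[X](f)=\gamma(f(X))\,.
\end{equation}
It is finite on projections. Each entry of $f(X)$ is a fixed coordinate of $f$,
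so $\gamma[X]$ arises from $\gamma$ by a substitution of variables.

For a $k$-ary weighting $\omega$ and a function $\psi:\ops{k}\to\rr$ that is
finite on projections, let
\begin{equation}
\inn{\omega}{\psi}=\sum_{f\,:\,\omega(f)\neq0}\omega(f)\,\psi(f)\ \in\ \rr\,.
\end{equation}
This agrees with the usual inner product on $\R^{\ops{k}}$ when $\psi$ is
finite everywhere. We write $\psi\preceq\psi'$ if $\psi\leq\psi'$ everywhere and
the two functions take the same finite value at each projection. Since negative
coefficients occur only at projections, and infinite values only elsewhere, we
have the following.
\begin{enumerate}
\item[(i)] $\omega$ improves $\gamma$ if and only if
$\inn{\omega}{\gamma[X]}\leq0$ for all $X\in\Feas(\gamma)^k$. (A positive
weight on a non-polymorphism makes one of these sums infinite.)
\item[(ii)] If $\psi\preceq\psi'$, then
$\inn{\omega}{\psi}\leq\inn{\omega}{\psi'}$.
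\item[(iii)] If $\psi_n\to\psi$, all finite on projections, then
$\inn{\omega}{\psi_n}\to\inn{\omega}{\psi}$.
\end{enumerate}

A \emph{convex cone} is a non-empty set $K\subseteq\R^N$ closed under addition
and non-negative scaling. Its \emph{polar} is
$K^\circ=\{\alpha\in\R^N\mid\inn{\alpha}{\beta}\leq0\text{ for all }\beta\in
K\}$. The \emph{bipolar theorem}~\cite[Section~14]{Rockafellar70} states that
$K^{\circ\circ}$ is the topological closure of $K$.

\subsection{Main Proofs}\label{sub:main}

We start with two routine lemmas, which give the inclusions $\supseteq$ in
Theorem~\ref{thm:main}.

\begin{lemma}\label{lem:wpol}
$\wPol(\Gamma)$ is a weighted clone for every language $\Gamma$.
\end{lemma}

\begin{proof}
Its $k$-ary members are the weightings that vanish outside $\Pol(\Gamma)$ and
satisfy the homogeneous linear inequalities~\eqref{eq:improve}, so they form a
closed convex cone. Let $\omega[\tup{g}]$ be a proper $k$-ary superposition of
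$\omega\in\wPol(\Gamma)$ with
$g_1,\dots,g_\ell\in\supp(\wPol(\Gamma))\subseteq\Pol(\Gamma)$. For
$\gamma\in\Gamma$ and $X\in\Feas(\gamma)^k$, the list
$Y=(g_1(X),\dots,g_\ell(X))$ lies in $\Feas(\gamma)^\ell$, and
$\inn{\omega[\tup{g}]}{\gamma[X]}=\inn{\omega}{\gamma[Y]}\leq0$.
\end{proof}

\begin{lemma}\label{lem:imp}
$\Imp(\Omega)$ is a weighted relational clone for every set of weightings
$\Omega$.
\end{lemma}

\begin{proof}
The condition in~(i) holds for $\phi_=$ and $\phi_\emptyset$. It is preserved
by addition and scaling, and by shifting because weights sum to $0$. If
$\gamma'$ is obtained from $\gamma$ by minimisation and
$X'\in\Feas(\gamma')^k$, then extending each tuple of $X'$ optimally gives
$X\in\Feas(\gamma)^k$ with $\gamma'[X']\preceq\gamma[X]$, so~(ii) applies.
By~(iii), $\Imp(\Omega)$ is closed under pointwise limits. Hence it is
topologically closed. It is also closed under $\Opt$, as
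$n(\gamma-\min\gamma)\to\Opt(\gamma)$ if $\Feas(\gamma)\neq\emptyset$, and
$\Opt(\gamma)=\gamma$ otherwise.
\end{proof}

The two opposite inclusions are stated as Theorems~\ref{thm:gamma}
and~\ref{thm:omega}.

\begin{theorem}\label{thm:gamma}
For every language $\Gamma$, each $\rho\in\Imp(\wPol(\Gamma))$ is a pointwise
limit of members of $\gen{\Gamma}$. Consequently,
$\Imp(\wPol(\Gamma))\subseteq\wRelClone(\Gamma)$.
\end{theorem}

\begin{proof}
Empty relations lie in $\gen{\Gamma}$, so assume $\Feas(\rho)\neq\emptyset$ and
let $R=(\tup{x}_1,\dots,\tup{x}_k)$ list $\Feas(\rho)$. Consider the convex
cone
\begin{equation}
K=\Big\{\beta\in\R^{\ops{k}}\ \Big|\
\beta\preceq\psi\text{ for some $|D|^k$-ary }\psi\in\gen{\Gamma}\Big\}\,.
\end{equation}

We claim that $K^\circ\subseteq\wPol(\Gamma)$. Let $\omega\in K^\circ$. The
cone $K$ contains the constant vectors $\pm1$ and every $\beta\preceq0$, so
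$\omega$ sums to $0$ and is non-negative on non-projections. Thus $\omega$ is a
weighting. For $\gamma\in\Gamma$ and $X\in\Feas(\gamma)^k$, we have
$\min(\gamma[X],n)\preceq\gamma[X]\in\gen{\Gamma}$ for all large $n$, and so
$\inn{\omega}{\min(\gamma[X],n)}\leq0$. By~(iii),
$\inn{\omega}{\gamma[X]}\leq0$, which proves the claim.

Every $\omega\in K^\circ$ therefore improves $\rho$. If $n$ is a positive
integer exceeding all finite weights of $\rho$, then~(ii) gives
\begin{equation}
\inn{\omega}{\min(\rho[R],n)}\leq\inn{\omega}{\rho[R]}\leq0
\qquad\text{for all }\omega\in K^\circ\,.
\end{equation}
By the bipolar theorem, some $\beta_n\in K$ is within $1/n$ of
$\min(\rho[R],n)$ in every coordinate. Choose $\psi_n\in\gen{\Gamma}$ with
$\beta_n\preceq\psi_n$ and define the gadget
\begin{equation}
\rho_n(\tup{x})=\min\big\{\psi_n(f)\ \big|\ f\in\ops{k},\ f(R)=\tup{x}\big\}\,,
\end{equation}
where $\min\emptyset=\infty$. The condition $f(R)=\tup{x}$ is a conjunction of
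equalities between variables, so $\rho_n\in\gen{\Gamma}$. We have
\begin{equation}
\begin{aligned}
\rho_n(\tup{x})&\geq\min(\rho(\tup{x}),n)-1/n
&&\text{for every tuple }\tup{x},\\
\rho_n(\tup{x}_i)&\leq\psi_n\big(\e{i}{k}\big)=\beta_n\big(\e{i}{k}\big)
\leq\rho(\tup{x}_i)+1/n
&&\text{for }1\leq i\leq k,
\end{aligned}
\end{equation}
where the first line follows from $\psi_n\geq\beta_n$. Hence $\rho_n\to\rho$,
and $\rho\in\wRelClone(\Gamma)$ by Theorem~\ref{thm:limit}.
\end{proof}

\begin{theorem}\label{thm:omega}
For every set of weightings $\Omega$, we have
$\wPol(\Imp(\Omega))\subseteq\wClone(\Omega)$.
\end{theorem}

\begin{proof}
Let $\mu\in\wPol(\Imp(\Omega))$ be $k$-ary. Put $\Delta=\wClone(\Omega)$ and
$C=\supp(\Delta)\cap\ops{k}$. By adding and scaling finitely many members of
$\Delta$, we get a $k$-ary $\sigma\in\Delta$ with $\sigma(f)\geq1$ for every
non-projection $f\in C$. Consider the set of all superpositions, proper or not,
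\begin{equation}
W=\big\{\omega[\tup{g}]\ \big|\
\ell\geq1,\ \omega\in\Delta\text{ is $\ell$-ary},\ \tup{g}\in C^\ell\big\}
\subseteq\R^{\ops{k}}\,.
\end{equation}
It contains $\sigma$, and its proper members lie in $\Delta$. It is a convex
cone, since $c\cdot\omega[\tup{g}]=(c\omega)[\tup{g}]$ and
\begin{equation}
\omega[\tup{g}]+\omega'[\tup{g}']=
\big(\omega[e_1,\dots,e_\ell]+\omega'[e_{\ell+1},\dots,e_{\ell+\ell'}]\big)
[\tup{g},\tup{g}']\,,
\end{equation}
where $\ell,\ell'$ are the arities of $\omega,\omega'$ and the $e_i$ are the
$(\ell+\ell')$-ary projections.

If $h$ is a projection and $\tup{g}\in C^\ell$, then $h[\tup{g}]\in C$. So for
$f\notin C$ all terms in~\eqref{eq:sup} are non-negative, and members of $W$
can be negative only on $C$. By the choice of $\sigma$, for all $w\in W$ and
$t\geq0$,
\begin{equation}\label{eq:absorb}
w(f)\geq-t\text{ for all non-projections }f
\quad\Longrightarrow\quad w+t\sigma\in\Delta\,.
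\end{equation}
In particular, $h[\tup{g}]\in C$ whenever $\omega\in\Delta$, $\omega(h)\neq0$,
and $\tup{g}\in C^\ell$. Otherwise $\omega[\tup{g}]+t\sigma$, which lies in
$\Delta$ for large $t$, would be positive at $h[\tup{g}]\notin C$.

Now let $\beta\in W^\circ$, and let $\gamma:\ops{k}\to\rr$ be equal to $\beta$
on $C$ and to $\infty$ elsewhere. For every $\ell$-ary $\omega\in\Delta$ and
$\tup{g}\in C^\ell=\Feas(\gamma)^\ell$, the previous paragraph gives
\begin{equation}
\inn{\omega}{\gamma[\tup{g}]}
=\sum_{h}\omega(h)\,\beta(h[\tup{g}])
=\inn{\omega[\tup{g}]}{\beta}\leq0\,.
\end{equation}
Thus $\gamma\in\Imp(\Omega)$, and so $\mu$ improves $\gamma$. As
$\beta\preceq\gamma=\gamma[\e{1}{k},\dots,\e{k}{k}]$, we get
$\inn{\mu}{\beta}\leq\inn{\mu}{\gamma}\leq0$.

Hence $\mu\in W^{\circ\circ}$, and for each $n\geq1$ the bipolar theorem gives
some $w_n\in W$ within $1/n$ of $\mu$ in every coordinate. Since $\mu$ is
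non-negative on non-projections, \eqref{eq:absorb} shows that
$w_n+\sigma/n\in\Delta$. These weightings converge to $\mu$, so $\mu\in\Delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\Gamma\subseteq\Imp(\wPol(\Gamma))$ and
$\Omega\subseteq\wPol(\Imp(\Omega))$, Lemmas~\ref{lem:imp} and~\ref{lem:wpol}
give the inclusions $\supseteq$. Theorems~\ref{thm:gamma} and~\ref{thm:omega}
give the inclusions $\subseteq$.
\end{proof}

\subsection{Consequences}\label{sub:consequences}

Definition~\ref{def:wrelclone} allows the constructions of
Definition~\ref{def:gen}, the operator $\Opt$, and topological closure to
alternate any number of times. Theorem~\ref{thm:limit}, Lemma~\ref{lem:imp},
and Theorem~\ref{thm:gamma} show that one limit at the end is enough.

\begin{corollary}\label{cor:normal}
For every language $\Gamma$, $\wRelClone(\Gamma)$ is the set of pointwise
limits of sequences from $\gen{\Gamma}$. In particular, $\Gamma$ is a weighted
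relational clone if and only if $\gen{\Gamma}=\Gamma$ and $\Gamma$ is closed
under pointwise limits.
\end{corollary}

We close by explaining why we approximate $\rho$ rather than construct it
exactly; nothing above depends on this discussion. In its proof of
Theorem~\ref{thm:main}\,(1), the paper~\cite{FZ16} splits a vector from the
closure of a sum of two cones into a sum of vectors from their closures. With
$\rho$ and $R$ as in Theorem~\ref{thm:gamma}, this produces a vector $\alpha_0$
in the closed convex cone generated by the constants and the $\gamma[X]$ with
$\gamma\in\Gamma$, all restricted to $\Pol(\Gamma)$. That vector is
non-negative, vanishes on projections, and is positive wherever
$f(R)\notin\Feas(\rho)$. However, a sum of closed cones need not be closed, and
such a vector need not exist.

\begin{example}\label{ex:exact}
Let $D=\{0,1,2,3\}$, and let $\Gamma$ be the closed convex cone of all
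$u:D\to\R$ such that $u(0)=0$ and the matrix
\[
\begin{pmatrix}u(1)&u(3)\\u(3)&u(2)\end{pmatrix}
\]
is positive semidefinite. Written as lists of values, the members
$(0,1/n,n^3,n)$ of $\Gamma$ converge to $\rho=(0,0,\infty,\infty)$. So
$\rho\in\wRelClone(\Gamma)$ by Theorem~\ref{thm:limit}.

Here $R=(0,1)$ and every operation is a polymorphism of $\Gamma$. The constants
and the $\gamma[X]$ generate the cone of functions
\[
f\mapsto c+\sum_{\tup{z}\in D^2}u_{\tup{z}}(f(\tup{z}))
\qquad(c\in\R,\ u_{\tup{z}}\in\Gamma)\,,
\]
which is closed because it is an injective linear image of
$\R\times\Gamma^{D^2}$. Suppose that such a function $\alpha_0$ is non-negative
and vanishes on both projections. Then both $0$ and $1$ minimise $u=u_{(0,1)}$,
so $u(1)=0$, which forces $u(3)=0$. Changing the value of $\e{1}{2}$ at $(0,1)$
to $3$ thus gives an operation $f$ with $f(R)\notin\Feas(\rho)$ and
$\alpha_0(f)=0$.
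\end{example}

\end{document}
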